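\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\Avg{{\rm Avg}}
\def\N{{\rm N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\vspace{2ex}}

\begin{document}

\title{Norm indices over $2$-adic fields, and the parity of the rank\\ of elliptic curves over number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the norm index of a random elliptic curve over a $2$-adic field, taken in the extension generated by the square root of a unit, has nearly equidistributed parity. The error is a fixed negative power of the conductor of the extension, uniformly over all $2$-adic fields.

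We deduce that when all elliptic curves over any number field of degree $n$ are ordered by height, their average root number is at most $0.987^n$ in absolute value. The same holds for the parity of the $2^\infty$-Selmer corank. It follows that, as $n\to\infty$, the average rank is at most $17/20+o(1)$, and at most $3/4+o(1)$ for totally real fields.
\end{abstract}

\section{Introduction}

\subsection{Root numbers and average ranks of elliptic curves}

Let $K$ be a number field of degree $n$, with $r_1$ real and $r_2$ complex places. Normalize its absolute values $|\cdot|_v$ so that the product formula holds. The {\it height} of the elliptic curve $E_{A,B}:y^2=x^3+Ax+B$ over $K$ is
\begin{equation}\label{height}
H(E_{A,B}):=\prod_{v\mid\infty}\max\{|A|_v^3,|B|_v^2\}\cdot
\prod_{v\nmid\infty}(\N v)^{-12\lfloor\min\{v(A)/4,\,v(B)/6\}\rfloor}.
\end{equation}
It depends only on the isomorphism class of the curve. We write $r(E)$ for the rank of $E$, $w(E)$ for its root number, and $\rho_p(E)$ for the corank of its $p^\infty$-Selmer group.

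The conjecture going back to Goldfeld and to Katz and Sarnak is that half of all elliptic curves over $K$ have rank $0$ and half have rank $1$. It makes two separate predictions: even and odd ranks are equally common, and ranks above $1$ are rare. Both are open for every $K$. The first is open even for root numbers, because $w(E)$ involves the M\"obius function of the discriminant $4A^3+27B^2$; see Helfgott~\cite{Hel}.

Over $\Q$, Bhargava and Shankar proved that the average rank is at most $1.5$ in~\cite{BS2}, and less than $0.885$ in~\cite{BS5}. The second bound uses a family of density about $55\%$ in which root numbers are equidistributed. Over a general number field, the best bound we know of is $21/20$, due to Bhargava, Shankar and Wang~\cite{BSW}. Much more is known in two other settings. For the quadratic twists of one curve over $\Q$, see Smith~\cite{Smith} and the recent preprint~\cite{OAI}. For all curves over $\F_q(t)$, in the limit where $q$ tends to infinity before the height does, see Feng, Landesman and Rains~\cite{FLR}.

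In this article we prove the first prediction, for root numbers and for $2^\infty$-Selmer coranks, up to an error that is exponentially small in the degree of $K$. No condition is placed on $K$, and the height tends to infinity first. Let $\EE_X$ be the set of isomorphism classes of elliptic curves over $K$ of height less than $X$, and let $\Avg_X$ denote the average over $\EE_X$. Put
$$
\theta:=\frac{1+2^{-1/6}}2,\qquad
\eta_K:=\theta^{(r_1+r_2)/2}<0.973^{\,r_1+r_2}<0.987^{\,n}.
$$

\begin{theorem}\label{main}
For every number field $K$, we have
$$
\limsup_{X\to\infty}\,\bigl|\Avg_X\,w(E)\bigr|\le\eta_K
\qquad\mbox{and}\qquad
\limsup_{X\to\infty}\,\bigl|\Avg_X\,(-1)^{\rho_2(E)}\bigr|\le\eta_K.
$$
\end{theorem}

So along any sequence of number fields whose degrees tend to infinity, the upper and lower densities of the curves with a given root number both tend to $1/2$. Combined with the Selmer bounds of~\cite{BSW}, this gives the following two corollaries. In them, upper bounds refer to the limsup and lower bounds to the liminf.

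\begin{corollary}\label{corall}
Over any number field $K$, the average rank of elliptic curves ordered by height is at most $17/20+\eta_K/3$. A proportion of at least $1/4-5\eta_K/12$ of them have rank $0$.
\end{corollary}

\begin{corollary}\label{correal}
If $K$ is totally real, the average rank is at most $3/4+\eta_K/3$. A proportion of at least $3/8-5\eta_K/12$ of the curves have rank $0$, and a proportion of at least $7/8-\eta_K/12$ have rank $0$ or $1$.
\end{corollary}

These bounds are below $0.885$ for every field of degree at least $173$, and for every totally real field of degree at least $34$. In the other direction, Theorem~\ref{main} shows that the average of $\rho_2(E)$ is at least $(1-\eta_K)/2$. The same lower bound holds for the average rank if Tate--Shafarevich groups are finite.

Our argument also allows the $j$-invariant to be restricted to a completely arbitrary set.

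\begin{theorem}\label{mainj}
Let $\epsilon(E)$ be either $w(E)$ or $(-1)^{\rho_2(E)}$. For every function $g:K\to[-1,1]$, we have
$$
\limsup_{X\to\infty}\,\bigl|\Avg_X\,g(j(E))\,\epsilon(E)\bigr|\le\eta_K.
$$
\end{theorem}

These results fall well short of the conjecture. We do not prove exact equidistribution over any fixed field, we do not show that ranks above $1$ are rare, and we obtain no new bound on the average rank over $\Q$.

\subsection{Norm indices of elliptic curves over $2$-adic fields}

Let $F$ be a local field of characteristic $0$, let $u\in F^\times$, and let $E$ be an elliptic curve over $F$. The {\it norm index} is
$$
\delta(E,u):=\dim_{\F_2}\,E(F)/\N E(F(\sqrt u)).
$$
It was studied by Kramer~\cite{Kr} and by Kramer and Tunnell~\cite{KT}. It is hardest to describe when $F$ is $2$-adic, the extension is ramified, and $E$ has additive reduction. This is exactly the case we need, and we need it for fields $F$ of unbounded degree and ramification. We do not compute $\delta(E,u)$, but we show that its parity cancels on average.

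\begin{theorem}\label{local}
Let $F$ be a finite extension of $\Q_2$, with ring of integers $\OO$ and residue field of order $q$. Let $u\in\OO^\times$, and let $d$ be the valuation of the discriminant of $F(\sqrt u)/F$. Then
$$
\Bigl|\int_{\OO^2}(-1)^{\delta(E_{A,B},\,u)}\,dA\,dB\Bigr|\le q^{-d/12},
$$
where $\OO$ has measure $1$.
\end{theorem}

\subsection{Norm indices and quadratic twists of equal height}

Over $\Q$, twisting by $-1$ preserves the height and often changes the root number. This observation was used by Wong~\cite{Wong}, and it is the source of the $55\%$ family in~\cite{BS5}. Our proof extends it in three steps.
\begin{itemize}
\item Over $K$, the height is preserved by twisting by any $u$ whose ideal is a square. These twists form a finite group $U$ of order at least $2^{r_1+r_2}$.
\item We average $\epsilon$ over each $U$-orbit, and bound the mean square of the result. This involves only the products $\epsilon(E)\epsilon(E^u)$, from which the M\"obius function has cancelled. Each such product is determined by local norm indices. Klagsbrun, Mazur and Rubin~\cite{KMR} use the same fact to study the twists of a fixed curve.
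\item A typical $u\in U$ has a large conductor, supported above $2$ and $\infty$. Theorem~\ref{local}, together with an easy computation at the real places, then shows that $\epsilon(E)\epsilon(E^u)$ has small average.
\end{itemize}

Section~2 contains the proof of Theorem~\ref{local}. In Section~3 we count elliptic curves with local conditions, prove the uniformity estimate needed to use infinitely many of them, and deduce the remaining results.

\section{The average parity of the norm index over a $2$-adic field}

We first express the norm index in terms of Tamagawa numbers. We then show that, for most $(A,B)$, the curve $E_{A,B}$ acquires reduction of type ${\rm I}_m^*$ over $F(\sqrt u)$. A small perturbation of $(A,B)$ changes its Tamagawa number there by a factor of $2$, while leaving the other terms unchanged.

\subsection{A volume formula for the norm index}

In this subsection $F$ is any finite extension of any $\Q_p$. Put
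$$
\mu_F(A,B):=\int_{E_{A,B}(F)}|dx/2y|.
$$
The following lemma is a form of the norm index formula of~\cite{KT}.

\begin{lemma}\label{volume}
Let $F'=F(\sqrt u)$ be a quadratic extension. There is a constant $C>0$, depending only on $F$ and $u$, such that
$$
2^{\delta(E_{A,B},\,u)}=C\cdot\frac{\mu_F(A,B)\,\mu_F(u^2A,u^3B)}{\mu_{F'}(A,B)}.
$$
\end{lemma}

\begin{proof}
Write $E=E_{A,B}$ and $E^u=E_{u^2A,u^3B}$. The map $(x,y)\mapsto(x/u,y/u^{3/2})$ identifies $E^u(F)$ with the kernel of the norm on $E(F')$. Let $\varphi:E(F)\times E^u(F)\to E(F')$ be addition. Its kernel is isomorphic to $E(F)[2]$, and the norm identifies its cokernel with $\N E(F')/2E(F)$. Since $\#(E(F)/2E(F))=|2|_F^{-1}\,\#E(F)[2]$, we obtain
$$
2^{\delta(E,u)}=|2|_F^{-1}\cdot\frac{\#\ker\varphi}{\#{\rm coker}\,\varphi}.
$$
Use the differentials $dx/2y$ to identify the three tangent spaces with $F$, $F$ and $F'$. The derivative of $\varphi$ is then $(a,b)\mapsto a+b\sqrt u$, which does not depend on $E$. Comparing the volumes of the source and the target of $\varphi$ gives the lemma.
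\end{proof}

Tate's algorithm shows that $\mu_F(A,B)$ is locally constant where $4A^3+27B^2\ne0$. Hence so is $\delta(E_{A,B},u)$.

\subsection{Reduction theory}\label{secred}

For the rest of this section $F$ is $2$-adic, with uniformizer $\pi$, residue field $k$ of order $q$, and normalized valuation $v$. Put $e=v(2)$.

For $r,s,z\in\OO$, the substitution $(x,y)\mapsto(x+r,\,y+sx+z)$ takes $E_{A,B}$ to the Weierstrass equation with coefficients
\begin{equation}\label{subst}
a_1=2s,\quad a_2=3r-s^2,\quad a_3=2z,\quad a_4=3r^2+A-2sz,\quad a_6=r^3+Ar+B-z^2.
\end{equation}
{\it Scaling by $\pi^j$} divides each $a_i$ by $\pi^{ij}$. Suppose that $E_{A,B}$ has additive reduction. By Tate's algorithm~\cite[Chapter~IV, \S9]{Sil}, a substitution followed by a scaling with $j\ge0$ brings it to one of the {\it normal forms} in Table~\ref{tate}. Conversely, an equation in normal form is minimal and has the type and Tamagawa number $c$ shown there. In that case
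\begin{equation}\label{mu}
\mu_F(A,B)=c\,q^{\,j}.
\end{equation}

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l|l|l}
Type & Valuations of $a_1,a_2,a_3,a_4,a_6$ & Separable polynomial over $k$ & $c$\\ \hline
II & $1,\ 1,\ 1,\ 1,\ {=}1$ & & $1$\\
III & $1,\ 1,\ 1,\ {=}1,\ 2$ & & $2$\\
IV & $1,\ 1,\ 1,\ 2,\ 2$ & $T^2+a_{3,1}T-a_{6,2}$ & $1+\nu$\\
${\rm I}_0^*$ & $1,\ 1,\ 2,\ 2,\ 3$ & $T^3+a_{2,1}T^2+a_{4,2}T+a_{6,3}$ & $1+\nu$\\
${\rm I}_{2h-3}^*$ & $1,\ {=}1,\ h,\ h+1,\ 2h$ & $T^2+a_{3,h}T-a_{6,2h}$ & $2+\nu$\\
${\rm I}_{2h-2}^*$ & $1,\ {=}1,\ h+1,\ h+1,\ 2h+1$ & $a_{2,1}T^2+a_{4,h+1}T+a_{6,2h+1}$ & $2+\nu$\\
${\rm IV}^*$ & $1,\ 2,\ 2,\ 3,\ 4$ & $T^2+a_{3,2}T-a_{6,4}$ & $1+\nu$\\
${\rm III}^*$ & $1,\ 2,\ 3,\ {=}3,\ 5$ & & $2$\\
${\rm II}^*$ & $1,\ 2,\ 3,\ 4,\ {=}5$ & & $1$
\end{tabular}
\caption{Normal forms. The valuations are lower bounds unless marked ``$=$''. Here $h\ge2$, $a_{i,m}$ is the residue of $a_i/\pi^m$, and $\nu$ is the number of roots in $k$ of the polynomial.}\label{tate}
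\end{table}

\begin{lemma}\label{stable}
Let $i\ge0$ satisfy $2i+2\le e$, and suppose that $A\in\OO$ is not a square modulo $\pi^{2i+2}$. Then $\mu_F(A,B)$ depends only on $A$ and $B$ modulo $\pi^{4i+2}$.
\end{lemma}

\begin{proof}
In (\ref{subst}) we have $a_4\equiv A-r^2\pmod2$, so $v(a_4)\le2i+1$ for every choice of $r,s,z$. A scaling that gives an integral equation therefore has $4j\le2i+1<e$. The scaled $a_1$ and $a_3$ are then divisible by $\pi$, so the reduction is additive. Choose $r,s,z,j$ giving a normal form. After scaling, $v(a_4)\le2i+1-4j$.

Inspection of Table~\ref{tate} shows that every row, with its polynomial, is unaffected if $a_4$ changes by a multiple of $\pi a_4$ and $a_6$ changes by a multiple of $a_4^2$. Now change $A$ and $B$ by multiples of $\pi^{4i+2}$, keeping $r,s,z,j$ fixed. The scaled $a_4$ and $a_6$ change by elements of valuation at least $4i+2-4j$ and $4i+2-6j$, respectively. These changes are of the kind allowed, so the lemma follows from (\ref{mu}).
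\end{proof}

Theorem~\ref{local} is trivial if $d=0$, so assume that $F'=F(\sqrt u)$ is ramified. After multiplying $u$ by the square of a unit, we may assume that $v(u-1)$ is odd and less than $2e$. Choose $\gamma\in\OO$ with $v(u-1)=2v(\gamma)+1$, and put
$$
\varpi=(\sqrt u-1)/\gamma,\qquad t=2/\gamma,\qquad \pi=(u-1)/\gamma^2.
$$
We take $\gamma=1$ if $v(u-1)=1$. Then $\pi$ and $\varpi$ are uniformizers of $F$ and $F'$, and
\begin{equation}\label{eis}
\varpi^2+t\varpi=\pi.
\end{equation}
It follows that $d=v(t^2+4\pi)=2v(t)$. Thus $d$ is even, $2\le d\le2e$, and $v(u-1)=2e+1-d$. We write $v'$ for the normalized valuation of $F'$. Since $v'(2)\ge d$ and $v'(t)=d$, we have
\begin{equation}\label{frob}
2\equiv0\quad\mbox{and}\quad\pi\equiv\varpi^2\pmod{\varpi^d}.
\end{equation}
The residue field of $F'$ is again $k$.

\subsection{The case $d=2$}

\begin{proposition}\label{dtwo}
If $d=2$, then $(-1)^{\delta(E_{A,B},u)}$ has integral zero over a subset of $\OO^2$ of measure at least $(1-1/q)^2$.
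\end{proposition}

\begin{proof}
Let $r,s,z$ be the Teichm\"uller elements of $\OO$ with $r^2\equiv A$ and $z^2\equiv B\pmod\pi$, and $s^2=r$. All the coefficients (\ref{subst}) are then divisible by $\pi$, and $a_2=2r$. Define Teichm\"uller elements $P$ and $\lambda$ by
$$
a_4\equiv P\pi,\qquad a_6\equiv\lambda^2\pi\pmod{\pi^2}.
$$
When $A$ and $B$ are fixed modulo $\pi$, their next digits correspond bijectively to $(P,\lambda)$. So $(P,\lambda,z)$ is uniformly distributed in $k^3$. Let $R\in k$ be the residue of $\lambda(t\lambda-2z)/\pi$, and let $\Omega\subset\OO^2$ be the set where $R\ne0$.

If $e\ge2$, then $R$ is a fixed nonzero multiple of $\lambda^2$. If $e=1$, then $t=2$ and $R$ is a fixed nonzero multiple of $\lambda(\lambda-z)$. In both cases $\Omega$ has measure at least $(1-1/q)^2$, and on $\Omega$ the pair $(P,R)$ is uniformly distributed in $k\times k^\times$.

We compute the three volumes in Lemma~\ref{volume} on $\Omega$. Since $\lambda\ne0$, the curve $E_{A,B}$ has type II, and $\mu_F(A,B)=1$. For $E_{u^2A,u^3B}$, use the substitution $(ur,s,z)$. Again all coefficients are divisible by $\pi$, and the last one is
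$$
u^3(a_6+z^2)-z^2\equiv\lambda^2\pi+(u-1)z^2\pmod{\pi^2}.
$$
If $e\ge2$ this is $\lambda^2\pi$, and if $e=1$ it is $(\lambda-z)^2\pi$, modulo $\pi^2$. So this curve also has type II, and $\mu_F(u^2A,u^3B)=1$.

Over $F'$, apply the substitution $(r,s,z+\lambda\varpi)$ to $E_{A,B}$. The new $a_1$, $a_2$ and $a_3$ are divisible by $\varpi^2$, and the new $a_4$ is congruent to $P\varpi^2$ modulo $\varpi^3$. By (\ref{eis}), the new $a_6$ is congruent to
$$
\lambda^2\pi-2z\lambda\varpi-\lambda^2\varpi^2=\lambda(t\lambda-2z)\varpi\pmod{\varpi^4}.
$$
This is a normal form of type ${\rm I}_0^*$ with polynomial $T^3+PT+R$, which is separable because $R\ne0$. Hence $\mu_{F'}(A,B)$ equals $2$ if this cubic has exactly one root in $k$, and equals $1$ or $4$ otherwise.

The cubics with $R\neq0$ and exactly one root are the products $(T+a)(T^2+aT+b)$ with $a\ne0$ and irreducible second factor. There are $(q-1)q/2$ of them, which is half the size of $k\times k^\times$. Lemma~\ref{volume} now gives the proposition.
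\end{proof}

\subsection{The case $d\ge4$}

Write $A=\sum_{m\ge0}A_m\pi^m$ with Teichm\"uller digits $A_m$. We say that $A$ has {\it depth} $i$ if $A_{2i+1}$ is its first nonzero digit of odd index. Put
$$
I:=\lfloor(d-4)/10\rfloor.
$$
Outside a set of measure $q^{-I-1}$, every $A$ has depth $i\le I$. For such $i$ we have $2i+2\le d/2\le e$. So $\OO/\pi^{2i+2}$ has characteristic $2$, and neither $A$ nor $u^2A$ is a square in this ring. Thus Lemma~\ref{stable} applies to both factors in the numerator of Lemma~\ref{volume}. The next lemma describes the denominator.

\begin{lemma}\label{star}
Suppose that $A$ has depth $i\le I$, and put $p=\sum_{m=0}^{i}A_{2m}^{1/2}\pi^m\in\OO$. Over $F'$, the curve $E_{A,B}$ is brought by a substitution $(r,s,z)$, followed by scaling by $\varpi^i$, to a normal form of type ${\rm I}_{2h-3}^*$ or ${\rm I}_{2h-2}^*$, where
$$
h\ge2i+2\qquad\mbox{and}\qquad v'(r-p)=2i+1.
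$$
\end{lemma}

\begin{proof}
Put $r_0=\sum_mA_m^{1/2}\varpi^m$ and $s_0=\sum_mA_{2m}^{1/4}\varpi^m$. Define $z_0$ from the digits of $B$ in the way that $r_0$ is defined from those of $A$. By (\ref{frob}), we have $r_0^2\equiv A$ and $z_0^2\equiv B$ modulo $\varpi^d$, and
$$
v'(3r_0-s_0^2)=v'(r_0-p)=2i+1.
$$
So the substitution $(r_0,s_0,z_0)$ makes $a_1,a_3,a_4,a_6$ divisible by $\varpi^d$, and gives $v'(a_2)=2i+1$. After scaling by $\varpi^i$, we have $v'(a_2)=1$, while the other four coefficients have valuation at least $d-6i\ge4i+4$.

The cubic in Tate's algorithm is now $T^2(T+a_{2,1})$, which has a double root and a simple root. The algorithm therefore examines the two quadratics in the rows ${\rm I}_{2h-3}^*$ and ${\rm I}_{2h-2}^*$, for $h=2,3,\ldots$ in turn. It stops at the first separable one, and otherwise translates $y$ or $x$ to move the double root to $0$. For $h\le2i+1$, both quadratics already have a double root at $0$. So it stops at some $h\ge2i+2$.

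The translations of the scaled coordinate $x$ are by multiples of $\varpi^2$. Hence the total substitution has $r\equiv r_0\pmod{\varpi^{2i+2}}$, and $v'(r-p)=2i+1$.
\end{proof}

\begin{proposition}\label{dlarge}
If $d\ge4$, then $(-1)^{\delta(E_{A,B},u)}$ has integral zero over the set where $A$ has depth at most $I$.
\end{proposition}

\begin{proof}
Fix the depth $i\le I$, the class of $A$ modulo $\pi^{2i+2}$, and the reduction type of $E_{A,B}$ over $F'$. These determine $p$ and $h$ in Lemma~\ref{star}. It suffices to treat the set $\Omega$ of pairs $(A,B)$ with these data. Define a compact subgroup $\Lambda\subset\OO^2$ by
$$
\Lambda=\left\{\begin{array}{ll}
\{(0,b):v(b)\ge h+3i\} & \mbox{for type }{\rm I}_{2h-3}^*,\\[.04in]
\{(a,-pa):v(a)\ge h+2i\} & \mbox{for type }{\rm I}_{2h-2}^*.
\end{array}\right.
$$
Since $h\ge2i+2$, we have $\Lambda\subset\pi^{4i+2}\OO^2$. So translation by $\Lambda$ preserves the class of $A$ modulo $\pi^{2i+2}$. By Lemma~\ref{stable}, it also preserves $\mu_F(A,B)$ and $\mu_F(u^2A,u^3B)$.

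Take $(A,B)\in\Omega$, and keep the substitution and scaling of Lemma~\ref{star} fixed while translating by $\Lambda$. By (\ref{subst}), only $a_4$ and $a_6$ can change.
\begin{itemize}
\item For type ${\rm I}_{2h-3}^*$, the scaled $a_4$ is unchanged. The scaled $a_6$ changes by $b/\varpi^{6i}$, which has valuation $2v(b)-6i\ge2h$.
\item For type ${\rm I}_{2h-2}^*$, the scaled $a_4$ changes by $a/\varpi^{4i}$, which has valuation at least $2h\ge h+2$. The scaled $a_6$ changes by $a(r-p)/\varpi^{6i}$, which has valuation $2v(a)+1-4i\ge2h+1$.
\end{itemize}
In each case the valuation conditions of Table~\ref{tate} persist, and the two leading coefficients of the quadratic are unchanged. Its constant term changes through a surjective homomorphism $\Lambda\to k$.

A quadratic over $k$ is separable exactly when its linear coefficient is nonzero. So the equation stays in the same normal form, and $\Omega$ is stable under $\Lambda$. Moreover, a separable quadratic over $k$ has roots in $k$ for exactly half of the values of its constant term. By (\ref{mu}), $\mu_{F'}$ therefore equals $4q^i$ on half of the coset $(A,B)+\Lambda$, and $2q^i$ on the other half. By Lemma~\ref{volume}, the sign $(-1)^\delta$ has mean zero on each coset, and so on $\Omega$.
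\end{proof}

\noindent{\bf Proof of Theorem \ref{local}:}
If $d=2$, Proposition~\ref{dtwo} bounds the integral by $2/q-1/q^2\le q^{-1/6}$. If $d\ge4$, Proposition~\ref{dlarge} bounds it by $q^{-I-1}$. As $d$ is even, $I+1\ge\max\{1,(d-2)/10\}\ge d/12$. $\Box$

\section{The average root number of elliptic curves over a number field}

In this section $K$ is fixed, and implied constants may depend on it. The symbol $\epsilon(E)$ denotes either $w(E)$ or $(-1)^{\rho_2(E)}$.

\subsection{Preliminaries on quadratic twists and Selmer groups}

For $E=E_{A,B}$ and $u\in K^\times$, put $E^u=E_{u^2A,u^3B}$, and let $\delta_v(E,u)$ be the norm index over $K_v$. We use the following known results.

\begin{theorem}\label{kramer}
We have $\epsilon(E)\epsilon(E^u)=\prod_v(-1)^{\delta_v(E,u)}$. If $v$ is finite, $K(\sqrt u)/K$ is unramified at $v$, and the minimal discriminant of $E$ has valuation at most $1$ at $v$, then $\delta_v(E,u)=0$.
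\end{theorem}

For the parity of the $2$-Selmer rank this is due to Kramer~\cite{Kr}; see \cite[Theorem~2.7 and Lemma~2.10]{MR}. By the Cassels pairing, that rank is congruent to $\rho_2(E)+\dim E(K)[2]$ modulo $2$, and $E(K)[2]$ is unchanged by twisting. This gives the formula for $\rho_2$. For root numbers, it follows from the equality $w(E/K(\sqrt u))=(-1)^{\rho_2(E/K(\sqrt u))}$ for nonsquare $u$. That equality comes from work of Kramer and Tunnell~\cite{KT}, completed by T.~and V.~Dokchitser~\cite{DD}.

\begin{theorem}[{\cite[Theorem~4 and \S5.6]{BSW}}]\label{bsw}
For $m\in\{4,5\}$, let $N_m(E)$ be the number of elements of exact order $m$ in the $m$-Selmer group of $E$. Then $\limsup_{X\to\infty}\Avg_X\,N_m(E)\le m$.
\end{theorem}

\begin{theorem}[\cite{Nek,DD,GM}]\label{pparity}
If $K$ is totally real, then $w(E)=(-1)^{\rho_p(E)}$ for every elliptic curve $E$ over $K$ and every prime $p$.
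\end{theorem}

The last two theorems are needed only for the corollaries.

\subsection{The group of twists that preserve the height}

Let
$$
U:=\{u\in K^\times:v(u)\mbox{ is even for all finite }v\}/K^{\times2}.
$$
This is the classical $2$-Selmer group of the field $K$; see~\cite{DV}. Replacing $(A,B)$ by $(u^2A,u^3B)$ multiplies the factor at $v$ in (\ref{height}) by $|u|_v^6$, for every place $v$. By the product formula, $U$ acts on $\EE_X$ by twisting.

For $v$ real, put $Q_v=\R^\times/\R_{>0}$. For $v\mid2$, put $Q_v=\OO_v^\times/\OO_v^{\times2}(1+4\OO_v)$. Each $u\in U$ has an image $u_v\in Q_v$, which is trivial exactly when $K(\sqrt u)/K$ is unramified at $v$. Define $x_v:Q_v\to(0,1]$ as follows. For $v$ real, it is $1$ on the trivial class and $2^{-1/6}$ on the other. For $v\mid2$, put $x_v(u)=(\N v)^{-d/12}$, where $d$ is the valuation of the discriminant of $K_v(\sqrt u)/K_v$.

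\begin{proposition}\label{code}
With the product taken over the real and $2$-adic places, we have
$$
\frac1{\#U}\sum_{u\in U}\prod_vx_v(u_v)\le\theta^{\,r_1+r_2}.
$$
\end{proposition}

\begin{proof}
The exact sequence $1\to\OO_K^\times/\OO_K^{\times2}\to U\to{\rm Cl}(K)[2]\to1$ gives $\dim U=r_1+r_2+\dim{\rm Cl}(K)[2]$. The kernel of $U\to\prod_vQ_v$ classifies the extensions $K(\sqrt u)$ that are unramified at every place. By class field theory it has dimension $\dim{\rm Cl}(K)[2]$. So the image of $U$ has dimension $r_1+r_2$.

We claim that the mean of $x_v$ over any $2^\kappa$ distinct elements of $Q_v$ is at most $\theta^\kappa$. Suppose that $v\mid2$, with $q=\N v$. The classes whose discriminant has valuation at most $d$ are represented in $1+\pi^{2e+1-d}\OO_v$. The graded pieces of the unit filtration at even levels below $2e$ are represented by squares, so there are at most $q^{d/2}$ such classes. Hence, if $Q_v$ is listed in decreasing order of $x_v$, its $\ell$-th element has $x_v\le\ell^{-1/6}$. The same is true for real $v$. If $\ell-1$ has $b$ nonzero binary digits, then $\ell\ge2^b$. Therefore
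$$
2^{-\kappa}\sum_{\ell=1}^{2^\kappa}\ell^{-1/6}\le2^{-\kappa}(1+2^{-1/6})^\kappa=\theta^\kappa,
$$
which proves the claim.

Order the places, and choose $u\in U$ uniformly. Given the earlier coordinates, $u_v$ is uniform on a coset of a fixed subgroup of $Q_v$, of order $2^{\kappa_v}$ say. We have $\sum_v\kappa_v=r_1+r_2$. Averaging over the coordinates one at a time, starting with the last, gives the proposition.
\end{proof}

\subsection{The number of elliptic curves of bounded height with local conditions}

Let $\sigma_v$ be additive Haar measure on $\{(A,B)\in K_v^2:|A|_v,|B|_v\le1\}$, normalized to have mass $1$. The next proposition is the standard count of points on a weighted projective line; see \cite{Deng,Darda}. We recall the argument because we need the representatives it produces.

\begin{proposition}\label{count}
We have $\#\EE_X\asymp X^{5/6}$ for large $X$. Let $S$ be a finite set of places. For $v\in S$, let $\phi_v$ be a bounded function of the isomorphism class of $E_{A,B}$ over $K_v$ that is locally constant in $(A,B)$. Then
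$$
\lim_{X\to\infty}\Avg_X\prod_{v\in S}\phi_v(E)=\prod_{v\in S}\int\phi_v\,d\sigma_v.
$$
\end{proposition}

\begin{proof}
Fix integral ideals $\mathfrak a$ representing the class group. Call $(A,B)\in\mathfrak a^4\times\mathfrak a^6$ {\it primitive} if it lies in $(\mathfrak{ap})^4\times(\mathfrak{ap})^6$ for no prime $\mathfrak p$. Each curve is represented by a primitive pair for exactly one $\mathfrak a$, uniquely up to the action of $\OO_K^\times$.

Put $H_v=\max\{|A|_v^3,|B|_v^2\}$ for $v\mid\infty$. By Dirichlet's unit theorem, a fundamental domain for the free part of $\OO_K^\times$ can be defined by conditions on $(H_v)_{v\mid\infty}$ alone. It can be chosen so that its part of height less than $X$ is the image of a fixed bounded region, with boundary of measure zero, under
$$
(A,B)\mapsto(X^{1/(3n)}A,\,X^{1/(2n)}B).
$$
Away from the negligible set $AB=0$, all orbits of the roots of unity have the same size. The lattice points in this expanding region equidistribute jointly for volume and for congruence classes. Those with $A\neq0$ that fail to be primitive at some prime of norm greater than $M$ form a proportion $O(1/M)$. This gives the order of growth, and shows that the limit is a product of local means.

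Each $\phi_v$ is invariant under $(A,B)\mapsto(\lambda^4A,\lambda^6B)$. At an infinite place, the region is defined in terms of $H_v$, so polar coordinates show that the local mean is $\int\phi_v\,d\sigma_v$. At a finite place, $\OO_v^2\setminus\{0\}$ is a disjoint union of scalings of the set of primitive pairs, so the same holds there.
\end{proof}

\subsection{A uniformity estimate}

In the next proof, the large primes are handled by Estermann's device~\cite{Est} of passing to a norm equation.

\begin{proposition}\label{unif}
Let $M$ be sufficiently large. The number of $E\in\EE_X$ whose minimal discriminant is divisible by the square of a prime of norm greater than $M$ is $O(X^{5/6}/M)+O_\varepsilon(X^{2/3+\varepsilon})$.
\end{proposition}

\begin{proof}
By the preceding proof, it suffices to count pairs $(A,B)\in\OO_K^2$ whose conjugates are $O(X^{1/(3n)})$ and $O(X^{1/(2n)})$, respectively, and for which $D=4A^3+27B^2$ is nonzero and divisible by $\mathfrak p^2$ for some $\mathfrak p\nmid6$ of norm greater than $M$. There are $O(X^{1/2})$ pairs with $A=0$, so assume $A\ne0$.

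Suppose first that $\N\mathfrak p\le X^{1/3}$. If $\mathfrak p\nmid A$, then $B$ lies in at most two classes modulo $\mathfrak p^2$, which gives $O(X^{5/6}/\N\mathfrak p^2+X^{1/3})$ pairs. If $\mathfrak p\mid A$, then $\mathfrak p\mid B$, which gives $O(X^{5/6}/\N\mathfrak p^2)$ pairs. The sum over these primes is $O(X^{5/6}/M+X^{2/3})$.

Now suppose that $\N\mathfrak p>X^{1/3}$. By Minkowski's theorem, there is $z\in\mathfrak p$ all of whose conjugates have size $\asymp\N\mathfrak p^{1/n}$. The ideal $z\mathfrak p^{-1}$ has bounded norm, so it divides a positive integer $l$ depending only on $K$. Then $m=l^2D/z^2$ is a nonzero element of $\OO_K$ with conjugates $O(X^{1/(3n)})$, and
$$
(9lB)^2-3mz^2=-12l^2A^3.
$$
There are $O(X^{2/3})$ choices for $(A,m)$; fix one. The algebraic integer $\xi=9lB+z\sqrt{3m}$ divides $12l^2A^3$, and it determines $B$ through $18lB=\xi-12l^2A^3/\xi$.

In the field $K(\sqrt{3m})$, which has degree at most $2n$, there are $O_\varepsilon(X^\varepsilon)$ choices for the ideal $(\xi)$. Each has $O((\log X)^{2n})$ generators whose conjugates are all $X^{O(1)}$. Indeed, in fields of bounded degree the number of roots of unity is bounded, and nonzero vectors of the logarithmic unit lattice have length bounded below. So each $(A,m)$ gives $O_\varepsilon(X^{2\varepsilon})$ values of $B$, and the proposition follows.
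\end{proof}

\subsection{Proofs of the main results}

We now bound the correlation between a curve and its twist.

\begin{proposition}\label{corr}
For each $u\in U$, we have
$$
\limsup_{X\to\infty}\,\bigl|\Avg_X\,\epsilon(E)\epsilon(E^u)\bigr|\le\prod_vx_v(u_v).
$$
\end{proposition}

\begin{proof}
Let $S$ consist of the infinite places and the primes of norm at most $M$, with $M$ large enough that $S$ contains all primes above $2$. The extension $K(\sqrt u)/K$ is unramified outside $S$. By Theorem~\ref{kramer} and Proposition~\ref{unif}, we have $\epsilon(E)\epsilon(E^u)=\prod_{v\in S}(-1)^{\delta_v(E,u)}$ outside a set of upper density $O(1/M)$. By Proposition~\ref{count}, the limsup is therefore at most
$$
\prod_{v\in S}\Bigl|\int(-1)^{\delta_v(E_{A,B},\,u)}\,d\sigma_v\Bigr|+O(1/M).
$$

Every factor is at most $1$. If $v\mid2$, then $u$ is a unit times a square in $K_v$, and the factor is at most $x_v(u_v)$ by Theorem~\ref{local}. If $v$ is real and $u$ is negative at $v$, the image of the norm is the identity component of $E(\R)$. So $\delta_v=1$ when $4A^3+27B^2<0$, and $\delta_v=0$ otherwise. The first condition has $\sigma_v$-measure $2/(5\sqrt{27})$, so the factor equals
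$$
1-\frac4{5\sqrt{27}}<0.85<2^{-1/6}.
$$
Letting $M\to\infty$ completes the proof.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{mainj}:}
Put $\bar\epsilon(E)=(\#U)^{-1}\sum_{u\in U}\epsilon(E^u)$. Since $U$ permutes $\EE_X$, we have
$$
\Avg_X\,\bar\epsilon(E)^2=\frac1{\#U}\sum_{u\in U}\Avg_X\,\epsilon(E)\epsilon(E^u).
$$
By Propositions~\ref{corr} and~\ref{code}, the limsup of the right side is at most $\theta^{r_1+r_2}=\eta_K^2$. Twisting preserves $j(E)$, so the Cauchy--Schwarz inequality gives
$$
\bigl|\Avg_X\,g(j(E))\,\epsilon(E)\bigr|=\bigl|\Avg_X\,g(j(E))\,\bar\epsilon(E)\bigr|\le\bigl(\Avg_X\,\bar\epsilon(E)^2\bigr)^{1/2}.
$$
This proves Theorem~\ref{mainj}. Theorem~\ref{main} is the case $g=1$. $\Box$

\vspace{.1in}
The corollaries follow from linear inequalities of the kind used in~\cite{BS5}. The $p^a$-Selmer group surjects onto the $p^a$-torsion of the $p^\infty$-Selmer group. Hence $N_4\ge4^{\rho_2}-2^{\rho_2}$ and $N_5\ge5^{\rho_5}-1$. Also $r\le\rho_p$ for every $p$.

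\vspace{.1in}
\noindent{\bf Proof of Corollary \ref{corall}:}
Let $\iota$ be $1$ if $\rho_2$ is odd and $0$ otherwise. By Theorem~\ref{main}, every limit point of $\Avg_X\,\iota$ lies within $\eta_K/2$ of $1/2$. Checking the cases $\rho_2=0$, $\rho_2=1$ and $\rho_2\ge2$ gives
\begin{equation}\label{zero}
{\bf 1}_{r=0}\ge1-\frac56\,\iota-\frac{N_4}{12}.
\end{equation}
By Theorem~\ref{bsw}, the lower density of curves of rank $0$ is at least $1-\frac5{12}(1+\eta_K)-\frac13=\frac14-\frac5{12}\eta_K$.

Next, every integer $r\ge0$ satisfies $20r\le5^r+15-16\cdot{\bf 1}_{r=0}$. Together with (\ref{zero}), this yields
$$
r\le\frac{N_5}{20}+\frac{N_4}{15}+\frac23\,\iota.
$$
So the average rank is at most $\frac14+\frac4{15}+\frac13(1+\eta_K)=\frac{17}{20}+\frac13\eta_K$. $\Box$

\vspace{.1in}
\noindent{\bf Proof of Corollary \ref{correal}:}
By Theorem~\ref{pparity}, $\iota$ is now also the parity of $\rho_5$. Checking the cases $\rho_5=0$, $1$, $2$ and $\rho_5\ge3$ gives
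$$
r\le\frac{N_5}{12}+\frac23\,\iota,\qquad
{\bf 1}_{r=0}\ge1-\frac56\,\iota-\frac{N_5}{24},\qquad
{\bf 1}_{r\ge2}\le\frac{N_5-4\iota}{24}.
$$
Averaging these, using Theorems~\ref{main} and~\ref{bsw}, gives the three assertions. $\Box$

\begin{thebibliography}{99}

\bibitem{BS2} M.~Bhargava and A.~Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, {\it Ann.\ of Math.} {\bf 181} (2015).

\bibitem{BS5} M.~Bhargava and A.~Shankar, The average size of the $5$-Selmer group of elliptic curves is $6$, and the average rank is less than $1$, arXiv:1312.7859.

\bibitem{BSW} M.~Bhargava, A.~Shankar, and X.~Wang, Geometry-of-numbers methods over global fields II: Coregular representations, arXiv:2604.16978.

\bibitem{Darda} R.~Darda, Rational points of bounded height on weighted projective stacks, arXiv:2106.10120.

\bibitem{Deng} A.-W.~Deng, Rational points on weighted projective spaces, arXiv:math/9812082.

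\bibitem{DD} T.~Dokchitser and V.~Dokchitser, Root numbers and parity of ranks of elliptic curves, {\it J.\ Reine Angew.\ Math.} {\bf 658} (2011).

\bibitem{DV} D.~Dummit and J.~Voight, The $2$-Selmer group of a number field and heuristics for narrow class groups and signature ranks of units, {\it Proc.\ London Math.\ Soc.} {\bf 117} (2018).

\bibitem{Est} T.~Estermann, Einige S\"atze \"uber quadratfreie Zahlen, {\it Math.\ Ann.} {\bf 105} (1931).

\bibitem{FLR} T.~Feng, A.~Landesman, and E.~Rains, The geometric distribution of Selmer groups of elliptic curves over function fields, {\it Math.\ Ann.} {\bf 387} (2023).

\bibitem{GM} H.~Green and C.~Maistret, The $2$-parity conjecture for elliptic curves with isomorphic $2$-torsion, {\it Proc.\ Roy.\ Soc.\ A} {\bf 478} (2022).

\bibitem{Hel} H.~Helfgott, On the behaviour of root numbers in families of elliptic curves, arXiv:math/0408141.

\bibitem{KMR} Z.~Klagsbrun, B.~Mazur, and K.~Rubin, Disparity in Selmer ranks of quadratic twists of elliptic curves, {\it Ann.\ of Math.} {\bf 178} (2013).

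\bibitem{Kr} K.~Kramer, Arithmetic of elliptic curves upon quadratic extension, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 264} (1981).

\bibitem{KT} K.~Kramer and J.~Tunnell, Elliptic curves and local $\varepsilon$-factors, {\it Compositio Math.} {\bf 46} (1982).

\bibitem{MR} B.~Mazur and K.~Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, {\it Invent.\ Math.} {\bf 181} (2010).

\bibitem{Nek} J.~Nekov\'a\v r, On the parity of ranks of Selmer groups IV, {\it Compositio Math.} {\bf 145} (2009).

\bibitem{OAI} OpenAI, Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves, preprint (2026), github.com/openai/math.

\bibitem{Sil} J.~Silverman, {\it Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem{Smith} A.~Smith, The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture, arXiv:2503.17619.

\bibitem{Wong} S.~Wong, On the density of elliptic curves, {\it Compositio Math.} {\bf 127} (2001).

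\end{thebibliography}

\end{document}
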